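\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Qp}{\overline{\mathbf{Q}}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
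\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the existence of ordinary level-raising congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Thorne's level-raising theorem for $p$-ordinary automorphic representations $\pi_1 \boxplus \pi_2$ of $\GL_n$ over a CM field. A finite complex of parahoric invariants takes the place of the derived category of smooth representations, and the $q$-binomial theorem takes the place of the torsion vanishing theorem of Boyer and Caraiani--Scholze. The argument needs no genericity hypothesis on the residual representation.
\end{abstract}

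\maketitle
\tableofcontents

\section{Introduction}

\textbf{Context.} Fix a prime $p$ and an isomorphism $\iota : \Qp \to \bC$. Two regular algebraic automorphic representations of $\GL_n$ over a CM field are called congruent if their $p$-adic Galois representations have the same semisimplified reduction. The level-raising problem, first studied by Ribet \cite{Rib84}, asks when a given representation is congruent to one with more ramification at a prescribed place. Ribet's solution for $n = 2$ rests on Ihara's lemma. Its analogue in higher rank is known only under restrictions, for example for certain banal primes $p$ \cite{Tho14, Yan25}.

For applications to symmetric power functoriality one must allow non-banal primes and representations of the form $\pi_1 \boxplus \pi_2$. Anastassiades and Thorne \cite{AT} treated summands of equal rank, after an extension of the base field. Thorne \cite{Tho22} treated summands of any rank, assuming that $\pi_1 \boxplus \pi_2$ is ordinary and that its residual representation is generic at an auxiliary place.

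\textbf{Results.} Let $F = F^+ F_0$, where $F^+$ is totally real, $F_0$ is imaginary quadratic, and $F/F^+$ is unramified at all finite places. Let $w_0$ be a place of $F$ of residue characteristic $q \neq p$, above the place $v_0$ of $F^+$. Assume that $p$ and $q$ split in $F_0$. We prove the following.

\begin{introthm}\label{thm_main}
Let $n = n_1 + n_2$. For $i = 1, 2$, let $\pi_i$ be a conjugate self-dual cuspidal automorphic representation of $\GL_{n_i}(\bA_F)$. Assume that $\pi = \pi_1 \boxplus \pi_2$ is regular algebraic and $\iota$-ordinary, and that:
\begin{enumerate}
\item\label{h_split} $\pi$ is unramified at the places inert over $F^+$.
\item\label{h_even} Let $\mu_i$ be the weight of $\pi_i |\cdot|^{(n_i - n)/2}$. As $\tau : F \to \bC$ runs over the extensions of a fixed embedding of $F_0$, each value of $(\mu_{1,\tau}, \mu_{2,\tau})$ occurs an even number of times.
\item\label{h_cong} $\pi_{i, w_0} \cong \St_{n_i}(\psi_i)$ with $\psi_i$ unramified, and $\iota^{-1}(\psi_1 \psi_2^{-1} |\cdot|^{-n/2})$ has image in $1 + \m_{\overline{\bZ}_p}$.
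\item\label{h_q} $\pi$ is unramified at the $q$-adic places not dividing $v_0$.
\end{enumerate}
Then $\pi$ is congruent to a regular algebraic, conjugate self-dual, cuspidal, $\iota$-ordinary automorphic representation $\Pi$ of $\GL_n(\bA_F)$ whose component at $w_0$ is an unramified twist of $\St_n$. One can take $\Pi$ to have the same weight as $\pi$ and to satisfy \eqref{h_split} and \eqref{h_q}.
\end{introthm}

This is the main theorem of \cite{Tho22} in its general form \cite[Theorem 6.11]{Tho22}, with the genericity hypothesis omitted. Whether that hypothesis can be omitted is a question raised in the introduction to that paper. Since $[F^+ : \bQ]$ is necessarily even, condition \eqref{h_even} holds for the parallel weights of \cite[Theorem 1]{Tho22}.

Here is the plan of the proof. We work in a Hida family $M$ on a definite unitary group. The invariants of $M$ under the standard parahoric subgroups at $w_0$ form a complex of finite free modules over the Iwasawa algebra, in degrees $0, \dots, n-1$. In each weight, its top homology is the space of forms that are new at $w_0$. There are three steps.
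\begin{itemize}
\item[(a)] In every $p$-adic weight, an explicit Hecke operator $R_w$ kills the rational homology and cohomology below the top degree. By $q$-adic uniformization this reduces to a statement about a Shimura variety with good reduction at $w$. There it follows from counting subgroups of a one-dimensional Barsotti--Tate group.
\item[(b)] Twisting $\pi_1$ by a $p$-adic character turns the congruence \eqref{h_cong} into an equality. At the resulting point of the family the monodromy at $w_0$ has rank $n-2$. This rules out invariants under the parahoric subgroup of type $(3,1,\dots,1)$, and then (a) forces the existence of a new vector.
\item[(c)] By (a), the trace of a multiple of $R_w$ on the new subspace is a Lefschetz number, so it is an Iwasawa function of the weight. By (b), one such function is non-zero. It is therefore non-zero in some classical weight.
\end{itemize}

Several of these ideas are borrowed. The use of uniformization is due to Thorne \cite{Tho14, Tho22}. So are the $p$-adic twist and the device of detecting an irreducible subrepresentation in an extreme cohomological degree. For $n = 2$, level raising at non-classical points goes back to Newton \cite{New11}. The idea of combining the affineness of the ordinary locus with the shape of the Satake parameters on its complement is Boyer's \cite{Boy19}; see also Koshikawa's formulation \cite[Theorem 1.3]{Kos20}. Our Proposition \ref{prop_shimura} is a version of this principle that holds for all torsion coefficients at once. Its proof is a direct computation of Eichler--Shimura type (compare \cite{Wed00}).

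The argument of \cite{Tho22} uses derived tensor products of smooth representations and finiteness theorems for them, Dat's splitting of the cohomology complex of Drinfeld space, the Ext groups between elliptic representations, a local-global compatibility for Jacquet modules in families, and the vanishing theorem of \cite{Boy19, CS17}. None of these is used here. We retain base change and descent, Galois representations, Hida theory, uniformization, and the Galois action on the cohomology groups of Drinfeld space. Nothing in \S\ref{sec_group} is new.

\textbf{Applications.} The results on symmetric powers of Hilbert modular forms in \cite[\S\S 7--8]{Tho22} use the earlier sections of that paper only through its level-raising theorem. Theorem \ref{thm_main} can be substituted there, and we do not repeat those deductions.

\textbf{Notation.} We use $\iota$ to pass between $\bC$ and $\Qp$, usually without comment. We write $c$ for complex conjugation, $q_w$ for the residue cardinality at $w$, $\Frob_w$ for a geometric Frobenius, and $\epsilon$ for the $p$-adic cyclotomic character. Put $q_0 = q_{w_0}$. The words split and inert refer to $F/F^+$ unless we say otherwise. We write $\rec^T$ for the Tate-normalised local Langlands correspondence and $r_\iota$ for the Galois representation attached to an automorphic representation. It is compatible with $\rec^T$ away from $p$, monodromy included \cite{TY07, Car12}. Weights and ordinarity are as in \cite[\S 2]{CT14}. We put $\rho_i = r_\iota(\pi_i |\cdot|^{(n_i - n)/2})$, so that $r_\iota(\pi) = \rho_1 \oplus \rho_2$. Finally, $\cO$ is the ring of integers of a sufficiently large finite extension of $\bQ_p$.

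\section{Generalised Steinberg representations}\label{sec_local}

Let $\sG = \GL_n(F_{w_0})$, let $\sG^0$ be the subgroup of elements with unit determinant, and let $I$ be the standard Iwahori subgroup. The chamber fixed by $I$ is a strict fundamental domain for the action of $\sG^0$ on the building $\cB$ of $\mathrm{PGL}_n(F_{w_0})$. For a non-empty set $J$ of vertices of this chamber, let $U_J \supset I$ be its stabiliser in $\sG^0$.

Let $V$ be a smooth representation of $\sG$ over any ring. The modules
\[ \bigoplus_{|J| = i+1} V^{U_J} \qquad (0 \leq i \leq n-1) \]
form a cochain complex under the alternating sums of inclusions, and a chain complex under the alternating sums of traces. We write $H^i(V)$ and $H_i(V)$ for the resulting cohomology and homology. We put $V^{\new} = H_{n-1}(V)$. This is the set of vectors in $V^I$ with zero trace to $V^{U_J}$ whenever $|J| = n-1$.

In the rest of this section the coefficient field is $\bC$, so both complexes are exact functors of $V$. They are unchanged by unramified twists. For a standard parabolic subgroup $P \subset \sG$, let $W_P \subset S_n$ be its Weyl group and put
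\[ v_P = C^\infty(P \backslash \sG) \Big/ \sum_{P' \supsetneq P} C^\infty(P' \backslash \sG). \]
Thus $v_P = \St_n$ if $P$ has $n$ blocks. We use two classical results.
\begin{itemize}
\item (Borel \cite{Bor76}.) An admissible representation generated by its $I$-fixed vectors has finite length, and each of its constituents has $I$-fixed vectors. An irreducible $V$ has $V^{\new} \neq 0$ exactly when it is an unramified twist of $\St_n$.
\item (Casselman \cite{Cas74}; see \cite[Ch.~X, \S\S 2, 4]{BW}.) The $v_P$ are the irreducible representations having the cuspidal support of the trivial representation. If $P$ has $r$ blocks, then $H^i(v_P) \neq 0$ exactly when $i = r-1$.
\end{itemize}
The second result is usually stated for $\SL_n$. The complex is the same, since $U_J$ and $U_J \cap \SL_n(F_{w_0})$ have the same orbits on each $P \backslash \sG$.

If $n \geq 3$, let $Q = I S_3 I$ be the parahoric subgroup of type $(3,1,\dots,1)$. Then $P \backslash \sG / Q = W_P \backslash S_n / S_3$.

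\begin{lemma}\label{lem_Q}
Let $n \geq 3$.
\begin{enumerate}
\item If $\tau$ is irreducible and $\tau^Q \neq 0$, then the monodromy operator of $\rec^T(\tau)$ has rank at most $n-3$.
\item If $P$ has at most $n-2$ blocks, then $v_P^Q \neq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let the rank be $n-r$. Then $\tau$ is a quotient of a representation induced from a parabolic subgroup with $r$ blocks, with an unramified twist of the Steinberg representation on each block. Suppose $r \leq 2$. For any $x \in S_n$, two of $x(1), x(2), x(3)$ lie in the same block, so $x Q x^{-1}$ meets the Levi subgroup in a parahoric subgroup that is not minimal. Such a subgroup fixes no non-zero vector of the inducing representation. Hence the induced representation has no $Q$-invariants, and neither does $\tau$.

(2) Let $W' \subset S_n$ be generated by the simple reflections not in $W_P$. It has at least three orbits on $\{1, \dots, n\}$, and each meets each orbit of $W_P$ in at most one point. Choose $x \in S_n$ with $x(1), x(2), x(3)$ in distinct $W'$-orbits. The functional
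\[ f \mapsto \sum_{y \in W'} \sgn(y) f(yx) \]
factors through $v_P$, since every $P' \supsetneq P$ contains a reflection in $W'$. Suppose $y \in W'$ and $yx \in W_P x S_3$. For $i > 3$, the points $yx(i)$ and $x(i)$ lie in the same orbit of both $W_P$ and $W'$, so they are equal. Thus $y$ permutes $x(1), x(2), x(3)$, which forces $y = 1$. The functional therefore takes the value $1$ on the characteristic function of $PxQ$.
\end{proof}

\begin{proposition}\label{prop_local}
Let $V \neq 0$ be a representation of finite length, each of whose constituents is an unramified twist of some $v_P$. Suppose that $H^{n-2}(V) = 0$ and, if $n \geq 3$, that $V^Q = 0$. Then $V^{\new} \neq 0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem_Q}(2), every $P$ that occurs has $n-1$ or $n$ blocks. Hence no subquotient of $V$ has cohomology in degree $n-3$. If $V' \subset V$ is an irreducible subrepresentation, it follows that $H^{n-2}(V')$ injects into $H^{n-2}(V) = 0$. So the parabolic subgroup attached to $V'$ has $n$ blocks, and $0 \neq (V')^{\new} \subset V^{\new}$.
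\end{proof}

\section{Automorphic forms on the definite unitary group}\label{sec_group}

Let $G$ be the unitary group over $\cO_{F^+}$ of the Hermitian form $\sum_{i=1}^n x_i x_i^c$. It is compact at infinity and quasi-split at every finite place. If $v = w w^c$ is split, we identify $G(F^+_v)$ with $\GL_n(F_w)$. In particular $G(F^+_{v_0}) = \sG$. We quote the following from \cite[Corollaire 5.3]{Lab11} and \cite[Theorem 1.2, Corollary 1.3]{NT21}.

\begin{theorem}\label{thm_BC}
Let $\sigma$ be an automorphic representation of $G(\bA_{F^+})$. There is an isobaric sum $\BC(\sigma)$ of conjugate self-dual discrete automorphic representations that is the local base change of $\sigma$ at the infinite places, the split places, and the inert places where $\sigma$ is unramified. There is a continuous semisimple representation $r_\sigma : G_F \to \GL_n(\Qp)$ whose Frobenius-semisimplified Weil--Deligne representation at each split $w \nmid p$ is $\rec^T(\BC(\sigma)_w)$.
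\end{theorem}

The next statement is a case of the multiplicity formula for unitary groups. It is essentially \cite[Theorem 4.5]{Tho22}, and we deduce it from Labesse's trace identity in the same way.

\begin{proposition}\label{prop_descent}
There are hyperspecial subgroups $K_v \subset G(F^+_v)$ at the inert places $v$, almost all equal to $G(\cO_{F^+_v})$, with the following property. Let $\pi_1, \pi_2$ be conjugate self-dual and cuspidal, and suppose that $\pi = \pi_1 \boxplus \pi_2$ is regular algebraic and satisfies \eqref{h_split} and \eqref{h_even} of Theorem \ref{thm_main}. Then $\pi = \BC(\sigma)$ for an automorphic representation $\sigma$ with $\sigma_v^{K_v} \neq 0$ at every inert $v$.
\end{proposition}
\begin{proof}
Let $U_n$ be the quasi-split unitary group of the antidiagonal form. The two forms make $G$ a pure inner twist of $U_n$, defined over $\bQ$. They are integrally isometric at each finite place of $F^+$, because $F/F^+$ is unramified. A pinning defined over $\bQ$, together with an additive character that factors through $\tr_{F^+/\bQ}$, gives a Whittaker datum. These choices normalise the local transfer factors for $G$ so that the product formula holds \cite[Proposition 4.4.1]{Kal18}. At an inert place $v$, rescale the additive character to have conductor $\cO_{F^+_v}$, and rescale the pinning to preserve the Whittaker datum. Let $K_v$ be the hyperspecial subgroup defined by the new pinning.

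Choose a Hecke character $\eta$ of $F$ that extends the quadratic character of $F/F^+$, is unramified at the inert places, and equals $z/|z|$ at each infinite place, the coordinate $z$ being given by a fixed embedding of $F_0$. This is possible because an automorphic character of $U_1$ may be prescribed on the compact group $\prod_{v \text{ non-split}} U_1(F^+_v)$. We use $\eta$ to define the endoscopic datum $U_{n_1} \times U_{n_2}$. Put
\[ \pi_H = \pi \quad (H = U_n), \qquad \pi_H = \pi_1 \eta^{-n_2} \otimes \pi_2 \eta^{-n_1} \quad (H = U_{n_1} \times U_{n_2}). \]
The central character of each factor of $\pi_H$ is trivial on $\bA_{F^+}^\times$, as one sees at infinity. So $\pi_H$ is an unramified base change at each inert place.

Let $\sigma = \otimes_v \sigma_v$ be the irreducible representation of $G(\bA_{F^+})$ with local base changes $\pi_v$ that is $K_v$-spherical at the inert places. Let $f = \otimes_v f_v$ be a test function which is $K_v$-biinvariant at the inert places and is a matrix coefficient with $\tr \sigma_v(f_v) = 1$ at the infinite places. The part of \cite[Th\'eor\`eme 5.1]{Lab11} belonging to the Hecke eigenvalues of $\pi$ is the identity
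\begin{equation}\label{eqn_trace}
\sum_{\BC(\sigma') = \pi} m(\sigma') \tr \sigma'(f) = \frac{1}{2} \sum_H \prod_v \tr \widetilde{\pi}_{H,v}(\widetilde{f}^H_v).
\end{equation}
Here $m(\sigma')$ is the automorphic multiplicity, $H$ runs over the two groups above, and $\widetilde{f}^H$ is the function on the twisted space of $H(\bA_F)$ associated to the transfer of $f$ to $H$. The twisted traces are Whittaker normalised. For this form of the identity, see the proof of \cite[Proposition 4.6]{NT21} and, when $n_1 = n_2$, \cite[\S 3.5]{AT}.

Each local factor on the right equals $e_{H,v} \tr \sigma_v(f_v)$ for a sign $e_{H,v}$. At split places $e_{H,v} = 1$ by parabolic descent. At inert places $e_{H,v} = 1$ by the fundamental lemmas for base change and endoscopy, given our choice of $K_v$. At infinite places the assertion is the combination of Clozel's base change identity \cite{Clo82} and Shelstad's endoscopic identity (see \cite[\S 5.6]{Kal16}). All our choices are the same at every infinite place, so there $e_{H,v}$ depends only on $H$ and $(\mu_{1,\tau}, \mu_{2,\tau})$. By \eqref{h_even}, these signs cancel in pairs. The right side of \eqref{eqn_trace} is thus $\tr \sigma(f)$, and linear independence of characters gives $m(\sigma) = 1$.
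\end{proof}

From now on $\pi$ is as in Theorem \ref{thm_main}. Choose a prime $l_0 \nmid 2pq$ that splits in $F_0$. Let $S$ be the set of places of $F^+$ consisting of $v_0$, the places above $p l_0$, and the places above which $\pi$ ramifies. All of these are split. Define $K = \prod_{v \nmid p,\, v \neq v_0} K_v$ as follows. At inert places use Proposition \ref{prop_descent}, and at split places outside $S$ take $G(\cO_{F^+_v})$. At the remaining places take a principal congruence subgroup under which $\pi$ has invariants, of level divisible by $l_0$ if $v \mid l_0$. The last condition makes all the arithmetic groups below torsion-free.

Let $K_p \subset G(F^+ \otimes \bQ_p)$ be an open compact subgroup, and let $L$ be a finitely generated $\cO$-module with a continuous action of $K_p$. We write $\cA(K_p, L)$ for the smooth $\cO[\sG]$-module of functions
\[ f : G(F^+) \backslash G(\bA^\infty_{F^+}) / K \to L \]
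that are smooth under $\sG$ and satisfy $f(gk) = k^{-1} f(g)$ for $k \in K_p$.

Let $\bT$ be the polynomial $\cO$-algebra on symbols $T_w^j$ ($1 \leq j \leq n$), with $T_w^n$ inverted, where $w$ runs over the split places of $F$ not above $S$. It acts on $\cA(K_p, L)$, with $T_w^j$ acting by the double coset of $\mathrm{diag}(\varpi_w 1_j, 1_{n-j})$. Put $T_w^0 = 1$, write formally
\[ P_w(X) = \sum_{j=0}^n (-1)^j q_w^{\binom{j}{2}} T_w^j X^{n-j} = \prod_{i=1}^n (X - \alpha_i), \]
and define
\[ R_w = \prod_{i,j=1}^n (q_w - \alpha_i / \alpha_j) \in \bT. \]
Up to a unit, $R_w$ is the resultant of $P_w(X)$ and $P_w(q_w X)$, so it lies in the ideal they generate in $\bT[X]$. Replacing each double coset by its inverse sends $\alpha_i$ to $q_w^{n-1}/\alpha_i$, and therefore fixes $R_w$.

We call $w$ \emph{good} if it has degree one over $\bQ$ and its residue characteristic is unramified in $F$ and lies below no place of $S$. This residue characteristic then splits in $F_0$.

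\section{An annihilator of cohomology}\label{sec_ann}

This section proves the following theorem. What matters is that the integer $N$ is independent of $K_p$ and $L$.

\begin{theorem}\label{thm_ann}
Let $N = \prod_{s=1}^{n-1} (q_0^s - 1)$, let $w$ be good, and let $L$ have finite cardinality. Then $N R_w$ annihilates $H^i(\cA(K_p, L))$ and $H_i(\cA(K_p, L))$ for $i < n-1$.
\end{theorem}

Let $\widetilde{G}$ be the similitude group of $G$ over $\bQ$, with multiplier $\nu$. We extend $K' = K K_p \sG^0 = \prod_l K'_l$ to an open subgroup $\widetilde{K} = \prod_l \widetilde{K}_l$ of $\widetilde{G}(\bA_\bQ^\infty)$. At $q$ take $K'_q \times \bZ_q^\times$. If $l$ is unramified in $F$, lies below no place of $S$, and has $K'_l = G(\cO_{F^+} \otimes \bZ_l)$, take $\widetilde{G}(\bZ_l)$. At the finitely many other primes take $K'_l \cdot (1 + l^2 \bZ_l)$, and let the scalars $1 + p^2 \bZ_p$ act trivially on $L$. Then $\widetilde{K} \cap G(\bA^\infty_{F^+}) = K'$ and $\nu(\widetilde{K}) \subset \widehat{\bZ}^\times$.

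Let $D$ be the central division algebra over $F$ with invariants $1/n$ and $-1/n$ at $w_0$ and $w_0^c$, and $0$ elsewhere. As $[F^+ : \bQ]$ is even, \cite[Lemma I.7.1]{HT01} gives a PEL datum on $D$ whose group is quasi-split at the primes other than $q$, with signature $(1,n-1)$ at one infinite place and $(0,n)$ at the others. By Rapoport--Zink \cite[Theorem 6.50]{RZ96}, its Shimura varieties with maximal level at $q$ are uniformized at $w_0$ by Drinfeld's space $\Omega$ of dimension $n-1$. The uniformizing group is an inner form which is definite at infinity, unchanged away from $q$, and quasi-split at $q$. By the Hasse principle for adjoint groups, it is $\widetilde{G}$. So there is a projective Shimura variety $\Sh$ and, over a completed algebraic closure of $F_{w_0}$, an isomorphism
\begin{equation}\label{eqn_unif}
\Sh^{\mathrm{an}} \cong \widetilde{G}(\bQ) \backslash \big( \Omega \times \widetilde{G}(\bA_\bQ^\infty) / \widetilde{K} \big),
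\end{equation}
compatible with changes of level and Hecke correspondences away from $q$. The module $L$ defines a local system on $\Sh$. All \'etale cohomology below is geometric.

\begin{proposition}\label{prop_shimura}
If $w$ is good and $L$ is finite, then $R_w$ annihilates $H^i(\Sh, L)$ for $i < n-1$.
\end{proposition}
\begin{proof}
Let $l = q_w$ and let $u$ be the place of $F_0$ below $w$. We recall the integral model \cite[\S\S 5, 8]{Kot92}, \cite[\S III.4]{HT01}. The variety $\Sh$ is a Hecke-stable union of components of the generic fibre of a smooth projective scheme $\cX$ over $\cO_{F_w} = \bZ_l$, of relative dimension $n-1$. This scheme classifies polarised abelian schemes $A$ with an action of an order of $D$ and a level structure prime to $l$. In particular $L$ extends to $\cX$. We have $A[w^\infty] = \cG^{\oplus n}$, where $\cG$ is a Barsotti--Tate group of dimension $1$ and height $n$. The other factors of $A[u^\infty]$ are \'etale, and $A[(u^c)^\infty]$ is dual to $A[u^\infty]$. Let $\overline{X}$ be the geometric special fibre. By smooth and proper base change, it is enough to consider $H^i(\overline{X}, L)$.

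\emph{The Hecke operators.} A point $x$ of $\cX$ and a finite flat subgroup $H \subset \cG_x$ determine a point $x/H$. It is obtained from the $l$-power quasi-isogeny that preserves the polarisation, induces $\cG_x \to \cG_x/H$, and is an isomorphism on the other factors of $A[u^\infty]$. This quasi-isogeny identifies the fibres of $L$ at $x$ and $x/H$.

Let $\cC_j$ be the projective $\cX$-scheme of subgroups $H \subset \cG[l]$ of order $l^j$, with maps $a_j(x,H) = x$ and $b_j(x,H) = x/H$. Since $\cG$ has dimension one, a finite subgroup of a geometric fibre of $\cG$ is determined by its order and its group of points. Hence $a_j$ is finite. On the generic fibre it is \'etale, and $T_w^j = \tr_{a_j} \circ\, b_j^*$. (The opposite convention inverts the double cosets, which does not change $R_w$.)

As $\cX$ is normal, $L$ is the direct image of its restriction to the generic fibre. So the trace $a_{j*} a_j^* L \to L$ extends over $\cX$, and the same formula computes $T_w^j$ on $H^i(\overline{X}, L)$. To find the stalk of the trace at a closed point $x \in \overline{X}$, lift $x$ to a geometric point $\widetilde{x}$ of the generic fibre. By compatibility with specialisation, the stalk is
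\begin{equation}\label{eqn_stalk}
\bigoplus_{H \in a_j^{-1}(x)} L_x \to L_x, \qquad (s_H)_H \mapsto \sum_W s_{\mathrm{sp}(W)},
\end{equation}
where $W$ runs over the $j$-dimensional subspaces of $\cG_{\widetilde{x}}[l] \cong \bF_l^n$ and $\mathrm{sp}(W)$ is the specialisation of $W$.

\emph{Frobenius.} Define $\Phi : \overline{X} \to \overline{X}$ by dividing by the kernel of Frobenius on $\cG$, which has order $l$. This differs from the Frobenius endomorphism of $\overline{X}$ by a central Hecke operator at $l$. So its action on cohomology commutes with the $T_w^j$.

Let $C$ be the finite $\overline{X}$-scheme of subgroups of $\cG$ of order $l^n$, with its two maps $a, b : C \to \overline{X}$. The special fibre of $\cC_j$ maps to $C$: send $H$ to the preimage of the kernel of the $(n-j)$-th power of Frobenius on $\cG/H$. Under this map $a$ pulls back to $a_j$, and $b$ pulls back to $\Phi^{n-j} \circ b_j$. Hence, for any integer $y$, the operator $P_w(y \Phi)$ factors as
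\begin{equation}\label{eqn_factor}
H^i(\overline{X}, L) \xrightarrow{\ b^*\ } H^i(C, a^* L) = H^i(\overline{X}, a_* a^* L) \xrightarrow{\ t\ } H^i(\overline{X}, L).
\end{equation}
Here $t = \sum_j (-1)^j l^{\binom{j}{2}} y^{n-j} t_j$, and the morphism of sheaves $t_j : a_* a^* L \to L$ is pullback to $\cC_j$ followed by the trace.

\emph{The count.} Let the connected part of $\cG_x$ have height $h$, so that the group of points of $\cG_x[l]$ is $\bF_l^n / \bF_l^h$. The image of $\mathrm{sp}(W)$ in $C$ is the subgroup of order $l^n$ whose group of points is the image of $W$ in $\bF_l^n / \bF_l^h$. Fix an $m$-dimensional subspace $B$ of this quotient. The number of $W$ of dimension $m+k$ with image $B$ is $\binom{h}{k}_l\, l^{m(h-k)}$, where $\binom{h}{k}_l$ is the Gaussian binomial coefficient. By \eqref{eqn_stalk}, the stalk of $t$ on the summand attached to $B$ is multiplication by
\[ \sum_{k=0}^h (-1)^{m+k} l^{\binom{m+k}{2} + m(h-k)} \binom{h}{k}_{\! l}\, y^{n-m-k} = (-1)^m l^{\binom{m}{2} + mh} y^{n-m-h} \prod_{k=0}^{h-1} (y - l^k). \]
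The equality is the $q$-binomial theorem. On the summands not attached to any $B$, the stalk is zero. So if $y \in \{1, l\}$, then $t$ vanishes wherever $h \geq 2$. It follows that \eqref{eqn_factor} factors through $H^i_c(\overline{X}^{\circ}, L)$, where $\overline{X}^{\circ}$ is the open locus $h = 1$.

This is the locus where $A$ is ordinary. It is affine, being the non-vanishing locus of the Hasse invariant, a section of an ample line bundle on the projective scheme $\overline{X}$. By Artin vanishing and Poincar\'e duality, $H^i_c(\overline{X}^{\circ}, L) = 0$ for $i < n-1$. In these degrees $P_w(\Phi) = P_w(l \Phi) = 0$, and therefore $R_w = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ann}]
Put $Z = G(\bA^\infty_{F^+})/K'$ and
\[ X = G(F^+) \backslash (\Omega \times Z) = \bigsqcup_\Gamma \Gamma \backslash \Omega, \qquad Y = G(F^+) \backslash (\cB \times Z) = \bigsqcup_\Gamma \Gamma \backslash \cB. \]
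Here $\Gamma$ runs over the stabilisers of representatives for the finite set $G(F^+) \backslash Z$. These are discrete, cocompact, torsion-free subgroups of $\sG^0$. An element of $\widetilde{G}(\bQ)$ that carries one point of $Z$ to another has multiplier in $\bQ_{>0} \cap \widehat{\bZ}^\times = \{1\}$. So $X$ is a union of components of \eqref{eqn_unif}, stable under the $T_w^j$. By Proposition \ref{prop_shimura} and the comparison of algebraic and analytic \'etale cohomology \cite{Ber93}, $R_w$ annihilates $H^i(X, L)$ for $i < n-1$.

The cells of type $J$ in $Y$ are indexed by $G(F^+) \backslash G(\bA^\infty_{F^+}) / K K_p U_J$. Thus the cochain complex of $\cA(K_p, L)$ is the cellular cochain complex of $Y$ with coefficients in $L$. Since $\cB$ is contractible, $H^i(\cA(K_p, L))$ is the term $E_2^{i,0}$ of the covering spectral sequence
\[ E_2^{r,s} = \bigoplus_\Gamma H^r(\Gamma, H^s(\Omega, L)) \Rightarrow H^{r+s}(X, L) \]
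of \cite[\S 5]{SS91}. Its edge map commutes with pullbacks and traces along finite coverings, hence with the $T_w^j$.

The space $\Omega$ and the action of $\Gamma$ are defined over $F_{w_0}$, so $G_{F_{w_0}}$ acts on the spectral sequence. By the theorem of Schneider and Stuhler, $\Frob_{w_0}$ acts on $H^s(\Omega, L)$ by the scalar $q_0^s$ (\cite[\S 3]{SS91}; see \cite[Th\'eor\`eme 3.1.1]{Dat06} for the Poincar\'e dual statement). So $q_0^s - 1$ kills the image of the differential from row $s$ to row $0$, and $N$ kills the kernel of $E_2^{i,0} \to H^i(X, L)$. This proves the statement about $H^i$.

The chain complex of $\cA(K_p, L)$ is Pontryagin dual to the cochain complex of $\cA(K_p, L^\vee)$. The adjoint of a double coset operator is given by the inverse double coset, so $R_w$ is self-adjoint. The statement about $H_i$ follows.
\end{proof}

\section{Raising the level in a Hida family}\label{sec_raise}

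Choose a place $\widetilde{v}$ of $F$ above each $v \mid p$. For $1 \leq b \leq b'$, let $K_p(b,b')$ be the group of elements of $\prod_{v \mid p} \GL_n(\cO_{F_{\widetilde{v}}})$ that are upper triangular modulo $\widetilde{v}^{\,b'}$ and unipotent upper triangular modulo $\widetilde{v}^{\,b}$. Let $\ft_b$ be its diagonal subgroup, and put
\[ \Lambda_b = \cO[\ft_1/\ft_b], \qquad \Lambda = \varprojlim_b \Lambda_b. \]
These are local rings. Let $\cV$ be the lattice in an algebraic representation attached to the weight of $\pi$ in \cite[Definition 2.3]{Ger19}. Let $\m \subset \bT$ be the maximal ideal attached to $\overline{r_\iota(\pi)}$. Let $M_b$ be the ordinary part of $\cA(K_p(b,b), \cV)_\m$, for the normalised Hecke operators at $p$ of \cite[Definition 2.8]{Ger19}. It is a direct summand of $\cA(K_p(b,b), \cV)$, with commuting actions of $\Lambda_b$, $\bT$ and $\sG$. The representation $M_b \otimes_\cO \Qp$ is a direct sum of local components $\sigma_{v_0}$, where $\sigma$ runs, with multiplicities, over ordinary automorphic representations of level $K$ that have the weight and residual representation of $\pi$ \cite[Lemma 2.5]{Ger19}.

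We recall the control theorem. Let $U \subset \sG$ be open and compact. Our arithmetic groups are torsion-free, so $\cA(K_p(b,b), \cV)^U$ is finite free over $\Lambda_b$, and hence so is $M_b^U$. The ordinary parts at levels $K_p(b,b)$ and $K_p(b,b+1)$ coincide \cite[Lemma 2.19]{Ger19}. So the trace identifies $M_{b+1}^U \otimes_{\Lambda_{b+1}} \Lambda_b$ with $M_b^U$. Let $M$ be the module of $\sG$-smooth vectors in $\varprojlim_b M_b$. Then $M^U$ is finite free over $\Lambda$, and $M^U \otimes_\Lambda \Lambda_b = M_b^U$.

For a continuous character $\lambda : \ft_1 \to \Qp^\times$, put $M_\lambda = M \otimes_{\Lambda, \lambda} \Qp$. This is an admissible representation of $\sG$, with $M_\lambda^U = M^U \otimes_{\Lambda, \lambda} \Qp$. If $\lambda$ has finite order, it is a direct summand of some $M_b \otimes_\cO \Qp$.

\begin{lemma}\label{lem_weights}
For every $\lambda$ and every good $w$, the operator $R_w$ annihilates $H^i(M_\lambda)$ and $H_i(M_\lambda)$ for $i < n-1$.
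\end{lemma}
\begin{proof}
We may assume that $\lambda$ takes values in $\cO$. Let $C$ be either of the two complexes formed from the finite free $\cO$-modules $M^{U_J} \otimes_{\Lambda, \lambda} \cO$. Given $m \geq 1$, choose $b$ so that $\lambda \bmod p^m$ is trivial on $\ft_b$. Let $L$ be $\cV/p^m$, with its action of $K_p(1,b)$ twisted by $\lambda^{-1}$. By freeness, the operator $\sum_{t \in \ft_1/\ft_b} \lambda(t)^{-1} t$ induces isomorphisms
\[ \cA(K_p(b,b), \cV)^U \otimes_{\Lambda_b, \lambda} \cO/p^m \cong \cA(K_p(1,b), L)^U, \]
compatible with $\bT$, inclusions and traces. So $C/p^m$ is a $\bT$-equivariant direct summand of the corresponding complex for $\cA(K_p(1,b), L)$. As $H(C)/p^m$ injects into $H(C/p^m)$, Theorem \ref{thm_ann} gives $N R_w H(C) \subset p^m H(C)$ in degrees less than $n-1$. This holds for all $m$, and $H(C)$ is finitely generated, so $N R_w H(C) = 0$ in these degrees.
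\end{proof}

Let $\cT$ be the image of $\bT \otimes_\cO \Lambda$ in $\mathrm{End}_\Lambda(M^I)$. It is finite over $\Lambda$, hence compact. It acts semisimply on each $M_b^I \otimes_\cO \Qp$, through characters which we call classical points. Each classical point comes from an automorphic representation $\sigma$, and together they embed $\cT$ as a closed subring of a product of copies of $\Qp$. By the Chebotarev density theorem, there is a continuous map $g \mapsto P_g(X) \in \cT[X]$ on $G_F$ that specialises to $\det(X - r_\sigma(g))$ at every classical point. It satisfies $P_{\Frob_w} = P_w$. We write $\Tr(g) \in \cT$ for the associated trace.

\begin{lemma}\label{lem_point}
There are a character $\psi$ of $G_F$ and a continuous $\cO$-algebra homomorphism $f : \cT \to \Qp$ such that $\rho = (\rho_1 \otimes \psi) \oplus \rho_2$ has the following properties.
\begin{enumerate}
\item The eigenvalues of $\rho(\Frob_{w_0})$ are $\alpha, q_0 \alpha, \dots, q_0^{n-1} \alpha$ for some $\alpha$. Inertia at $w_0$ acts unipotently, with monodromy operator of rank $n-2$.
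\item $f(P_g(X)) = \det(X - \rho(g))$ for all $g \in G_F$.
\item $f(R_w) \neq 0$ for some good place $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $F_\infty$ be the compositum of $F$ with the anticyclotomic $\bZ_p$-extension of $F_0$, and let $\Delta = \Gal(F_\infty/F) \cong \bZ_p$. This extension is unramified outside $p$, and $c$ acts on $\Delta$ by inversion. Let $\xi \in F_0$ generate a positive power of the prime below $w_0$. By class field theory, the image of $\Frob_{w_0}$ in $\Delta$ is a non-zero multiple of $\log_p(\xi/\xi^c)$. It is non-zero, because $q$ splits in $F_0$ and so $\xi/\xi^c$ is not a root of unity. As $1 + \m_{\overline{\bZ}_p}$ is $p$-divisible, hypothesis \eqref{h_cong} lets us choose a continuous character $\psi$ of $\Delta$ whose restriction at $w_0$ corresponds to $\psi_1^{-1} \psi_2 |\cdot|^{n/2}$. At $w_0$, the representation $\rho$ then corresponds to $\St_{n_1}(\psi_2 |\cdot|^{n/2}) \boxplus \St_{n_2}(\psi_2)$. These two segments are adjacent, which gives (1).

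(2) Let $\chi$ be a finite order character of $\Delta$, and put $\pi_\chi = (\pi_1 \otimes \chi) \boxplus \pi_2$. By Proposition \ref{prop_descent}, it descends to an automorphic representation of $G$ with non-zero $KI$-invariants.

An ordinary eigenvector at $\widetilde{v}$ corresponds to a character $\alpha_1 \otimes \dots \otimes \alpha_n$ of the Jacquet module for which the $\alpha_i(\varpi_{\widetilde{v}})$ have certain valuations, prescribed by the weight (cf.\ \cite[Lemma 2.5]{CT14}). Fix such a character for $\pi$ at each $\widetilde{v}$. By the geometric lemma, it is a shuffle of characters of the Jacquet modules of $\pi_{1,\widetilde{v}}$ and $\pi_{2,\widetilde{v}}$. Twisting multiplies the $\alpha_i$ coming from $\pi_1$ by $\chi$, and does not change their valuations. So $\pi_\chi$ has an ordinary vector on which $\ft_1$ acts by $\lambda_0 \cdot (\chi \circ \beta)$. Here $\lambda_0$ is the character for $\pi$, and $\beta : \ft_1 \to \Delta$ is the Artin map applied to the product of the diagonal entries belonging to $\pi_1$. Thus $\pi_\chi$ gives a classical point of $\cT$.

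Let $\Psi : G_F \to \cO[[\Delta]]^\times$ be the tautological character. Define $\bT \otimes_\cO \Lambda \to \cO[[\Delta]]$ by
\[ P_w(X) \mapsto \det\big(X - ((\rho_1 \otimes \Psi) \oplus \rho_2)(\Frob_w)\big), \qquad t \mapsto \lambda_0(t) [\beta(t)] \quad (t \in \ft_1). \]
We have shown that its composite with every finite order $\chi$ factors through $\cT$. These characters separate the elements of $\cO[[\Delta]]$, so the map itself factors through $\cT$. It is continuous on $\cT$ because it is $\Lambda$-linear. Let $f$ be its composite with $\psi$. Then (2) holds for Frobenius elements, and so for all $g$.

(3) Let $\alpha_i(g)$ be the eigenvalues of $\rho(g)$. The continuous class function
\[ g \mapsto \prod_{i,j} \big( \epsilon(g)^{-1} - \alpha_i(g)/\alpha_j(g) \big) \]
takes the value $f(R_w)$ at $\Frob_w$. By the Chebotarev density theorem, it suffices to show that it is not identically zero. Let $w'$ be an inert place. The image of $\Frob_{w'}$ in $\Delta$ is both fixed and inverted by $c$, so it is trivial. Hence $\rho(\Frob_{w'}) = r_\iota(\pi)(\Frob_{w'})$. The representation $\pi_{w'}$ is unramified, and it is generic, being induced from unitary generic representations. So no two of its Satake parameters have ratio $q_{w'}$, and the function is non-zero at $\Frob_{w'}$.
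\end{proof}

Fix $\rho$, $f$ and $w$ as in the lemma, and let $\lambda$ be the restriction of $f$ to $\ft_1$. The algebra $\cT_\lambda = \cT \otimes_{\Lambda, \lambda} \Qp$ is finite-dimensional. Let $e \in \cT_\lambda$ be the idempotent of the local factor corresponding to $f$.

\begin{proposition}\label{prop_new}
We have $e M_\lambda^{\new} \neq 0$.
\end{proposition}
\begin{proof}
As $M^I$ is a faithful finitely generated $\cT$-module, its fibre at $f$ is non-zero. So $e M_\lambda^I \neq 0$. This space is stable under the Iwahori--Hecke algebra, so the subrepresentation $V \subset M_\lambda$ it generates has $V^I = e M_\lambda^I$. The two complexes for $V$ are therefore the direct summands of those for $M_\lambda$ cut out by $e$. By Borel's theorem, $V$ has finite length and all its constituents have $I$-fixed vectors. We verify the hypotheses of Proposition \ref{prop_local}.

First, $R_w$ acts invertibly on $V^I$, so $H^{n-2}(V) = 0$ by Lemma \ref{lem_weights}.

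Next, Bernstein's description of the centre of the Iwahori--Hecke algebra gives a polynomial with central coefficients that acts on $\tau^I$, for each irreducible $\tau$, as the characteristic polynomial of Frobenius on $\rec^T(\tau)$. By Theorem \ref{thm_BC}, it agrees with $P_{\Frob_{w_0}}(X)$ on each $M_b^I \otimes_\cO \Qp$, hence on $M^I \otimes_\cO \Qp$, hence on $V^I$. By Lemma \ref{lem_point}(1), every constituent of $V$ has the cuspidal support of an unramified character of $\sG$. It is thus an unramified twist of some $v_P$.

Finally, let $n \geq 3$. Choose an element $\gamma$ of the inertia group at $w_0$ with non-trivial image in $\bZ_p(1)$, so that $\rho(\gamma) - 1$ has rank $n-2$. The algebra $\rho(\Qp[G_F])$ is semisimple, so each of its left ideals is generated by an idempotent. Hence there is $x \in \Qp[G_F]$ such that $y = x(\gamma - 1)$ acts in $\rho$ as an idempotent of rank $n-2$. Newton's identities express the trace of the $(n-2)$-th exterior power of a matrix as a polynomial in the traces of its powers. Substituting the elements $\Tr(y^j)$ into this polynomial gives $z \in \cT \otimes_\cO \Qp$ with $f(z) = 1$.

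At a classical point, $z$ takes the value $\tr \wedge^{n-2} r_\sigma(y)$. If $\sigma_{v_0}^Q \neq 0$, then $r_\sigma(\gamma) - 1$ has rank at most $n-3$ by Lemma \ref{lem_Q}(1), so this value is zero. Thus $z$ kills every $M_b^Q \otimes_\cO \Qp$, hence $M^Q \otimes_\cO \Qp$, hence $V^Q$. But $z$ acts invertibly on $V^I \supset V^Q$. So $V^Q = 0$.

Proposition \ref{prop_local} now shows that $e M_\lambda^{\new} = V^{\new}$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $f(R_w) \neq 0$, the idempotent $e$ lies in $R_w \cT_\lambda$. It has non-zero trace on $M_\lambda^{\new}$, by Proposition \ref{prop_new}. So some $h \in R_w \cT$ has non-zero trace on $M_\lambda^{\new}$. Put
\[ \Theta = \sum_{J \neq \emptyset} (-1)^{n - |J|} \tr_\Lambda(h \mid M^{U_J}) \in \Lambda. \]
For any continuous character $\lambda'$ of $\ft_1$, Lemma \ref{lem_weights} shows that $h$ kills $H_i(M_{\lambda'})$ for $i < n-1$. Therefore
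\[ \lambda'(\Theta) = \tr(h \mid M_{\lambda'}^{\new}). \]
Taking $\lambda' = \lambda$ shows that $\Theta \neq 0$. The characters of finite order separate the elements of $\Lambda$, so $M_{\lambda'}^{\new} \neq 0$ for some $\lambda'$ of finite order. Hence there is an automorphic representation $\sigma$, contributing to some $M_b$, such that $\sigma_{v_0}$ is an unramified twist of $\St_n$.

Let $\Pi = \BC(\sigma)$. Its parameter at $w_0$ is indecomposable, so $\Pi$ is cuspidal, by the classification of the discrete spectrum \cite{MW89}. By construction it is conjugate self-dual, $\iota$-ordinary, regular algebraic of the same weight as $\pi$, and congruent to $\pi$. It is unramified outside $S$, and $S$ contains no inert place and no $q$-adic place other than $v_0$.
\end{proof}

\end{document}
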